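\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,amscd}

\newtheorem{thm}[subsubsection]{Theorem}
\newtheorem{prop}[subsubsection]{Proposition}
\newtheorem{cor}[subsubsection]{Corollary}
\newtheorem{lem}[subsubsection]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[subsubsection]{Remark}
\numberwithin{equation}{section}

\newcommand{\nc}{\newcommand}
\nc{\ssec}{\subsection}
\nc{\sssec}{\subsubsection}
\nc{\on}{\operatorname}
\nc{\BA}{{\mathbb A}}
\nc{\BN}{{\mathbb N}}
\nc{\cD}{{\mathcal D}}
\nc{\CF}{{\mathcal F}}
\nc{\CG}{{\mathcal G}}
\nc{\CM}{{\mathcal M}}
\nc{\CO}{{\mathcal O}}
\nc{\CX}{{\mathcal X}}
\nc{\CY}{{\mathcal Y}}
\nc{\bE}{{\mathbf E}}
\nc{\bF}{{\mathbf F}}
\nc{\bP}{{\mathbf P}}
\nc{\bT}{{\mathbf T}}
\nc{\QCoh}{\on{QCoh}}
\nc{\Coh}{\on{Coh}}
\nc{\IndCoh}{\on{IndCoh}}
\nc{\Crys}{\on{Crys}}
\nc{\Dmod}{\on{D-mod}}
\nc{\Diff}{\on{Diff}}
\nc{\Spec}{\on{Spec}}
\nc{\Fact}{\on{Fact}}
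\nc{\CMaps}{{\mathcal M}aps}
\nc{\dr}{{\on{dR}}}
\nc{\red}{{}^{red}\!}
\nc{\mmod}{\text{-}\mathrm{mod}}

\begin{document}

\title{Crystals and self-intersections}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of the theorem of Gaitsgory and Rozenblyum that left crystals, right crystals
and D-modules agree. The main observation is that the value of a right crystal on an affine test scheme
is a retract of a sheaf pulled back from an affine space.
\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}

\ssec{Two comparison results}

\sssec{}

Let $\CY$ be a prestack over a field of characteristic zero. A crystal on $\CY$ attaches a sheaf to each
affine DG scheme $S$ whose reduction is mapped to $\CY$, compatibly with pullback.
Quasi-coherent sheaves and $*$-pullback give the category $\Crys^l(\CY)$ of left crystals.
Ind-coherent sheaves and $!$-pullback give the category $\Crys^r(\CY)$ of right crystals.

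\medskip

The two kinds of sheaves are related by the functor
$$\Upsilon_S:\QCoh(S)\to \IndCoh(S),\qquad \CG\mapsto \CG\otimes\omega_S,$$
which is not an equivalence if $S$ is singular. Gaitsgory and Rozenblyum showed that the discrepancy
disappears for crystals, and that the resulting category is that of D-modules
\cite[Proposition 2.4.4 and Sect. 5.5]{Crys}. We regard these two results together as the main theorem of their paper.

\begin{thm} \label{t:main} \hfill

\smallskip

\noindent{\em(a)} For every prestack $\CY$ locally almost of finite type, the functor
$$\Upsilon_{\CY_\dr}:\Crys^l(\CY)\to \Crys^r(\CY)$$
is an equivalence.

\smallskip

\noindent{\em(b)} For every classical scheme $X$ of finite type, there are canonical equivalences
$$\Crys^l(X)\simeq \Dmod^l(X) \quad\text{and}\quad \Crys^r(X)\simeq \Dmod^r(X)$$
with the unbounded derived categories of D-modules. On smooth schemes they commute with pullbacks and with
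the forgetful functors to $\CO$-modules.
\end{thm}

\ssec{The idea of the proof}

\sssec{}

On the schemes $S$ that enter the definition of right crystals, $\Upsilon_S$ is fully faithful.
So the issue in point (a) is to show that each value $\CF\in\IndCoh(S)$ of a right crystal lies in its image.

\medskip

Choose a closed embedding $i:S\to \BA^n$ and form the derived self-intersection $S\times_{\BA^n}S$.
Its projections $q_1,q_2$ agree on the reduced scheme, so a crystal does not distinguish between them. By base change,
$$i^!i_*\CF\simeq (q_2)_*q_1^!\CF\simeq (q_2)_*q_2^!\CF.$$
The right-hand side contains $\CF$ as a retract, because $q_2$ has a section. The left-hand side lies in the image
of $\Upsilon_S$, because it is pulled back from a smooth scheme.

\sssec{}

For point (b) we work with left crystals. On a scheme with \'etale coordinates, we write down the
universal crystal equipped with a section. It is a compact generator, and Taylor's formula identifies its
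endomorphisms with differential operators. The singular case follows from Kashiwara's lemma for crystals,
which we also prove.

\ssec{Relation to earlier work}

\sssec{}

The proof of (a) in \cite{Crys} replaces an affine scheme by its formal completion in a smooth one, and resolves
the de Rham prestack by the infinitesimal groupoid of that completion. On each term it compares two
localization sequences. For this it needs the descriptions of both $\QCoh$ and $\IndCoh$ of a formal completion,
and their compatibility with $\Upsilon$, from \cite[Sect. 7]{IndSch}. Our proof of (a) uses neither descent
nor sheaves on formal schemes.

\medskip

The proof of (b) in \cite{Crys} depends on (a). It goes through ind-proper descent and base change,
the induction monad, the two t-structures, and the comparison with the derived category of the heart.
None of these is used below, and our proof of (b) for left crystals is independent of (a).

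\medskip

There are later treatments by means of inf-schemes \cite[Chapter 4]{Book}, and by means of sheaves supported on the
diagonals of the powers of a scheme \cite{Ji}. The latter works over a general base, and has its own
left-right equivalence, formulated without ind-coherent sheaves.

\sssec{Sources of the ideas}

We have not found the retract argument (Proposition \ref{p:retract}) in the literature. Its conclusion
is an analogue of \emph{weak liftability} in commutative algebra \cite{ADS,Yo}. That the derived
self-intersections of a closed embedding detect its formal neighborhood is known from the work of Carlsson and Bhatt \cite{Ca,Bh1}.

\medskip

The other ingredients are known statements, for which we give direct proofs. Proposition \ref{p:test} is a case of
\cite[Corollary 2.2.2]{Crys}. Lemma \ref{l:completion}(a) is the affine case of \cite[Proposition 7.1.3]{IndSch}, and is a form
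of the equivalence between torsion and complete modules \cite{DwGr}. We deduce Kashiwara's lemma from it as in \cite[Sect. 2.5]{Crys}.

\medskip

The passage from crystals to connections by Taylor series is due to Grothendieck \cite{Groth}; see also
\cite[Sect. 7.10]{BD} and \cite{Lu3}. Computing the de Rham prestack in \'etale coordinates is a standard device,
see, e.g., \cite{Bh2}. The generator constructed in Sect. \ref{s:D} is the crystal that \cite{Crys} obtains by induction from the structure sheaf.

\ssec{Contents}

Section \ref{s:retract} contains the retract argument. In Section \ref{s:test} we check that left and right crystals can
be computed on the same class of schemes, which finishes point (a). Section \ref{s:Kash} proves Kashiwara's lemma,
and Section \ref{s:D} proves point (b).

\ssec{Conventions and notation}

\sssec{}

The ground field $k$ has characteristic $0$. Categories are $\infty$-categories, and ``contractible'' means
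weakly contractible. Tensor products, fiber products and functors between categories of sheaves are derived. We write $\CMaps$ for the complex
of maps in a DG category. A functor is continuous if it preserves colimits.

\medskip

An affine DG scheme is $S=\Spec(R)$ for a connective commutative DG algebra $R$, and $\red S$ is the reduced scheme
underlying $\Spec(H^0(R))$. A map of affine DG schemes is a closed embedding if it is surjective on $H^0$.
We call $S$ a \emph{test scheme} if $H^0(R)$ is a finitely generated algebra and $\bigoplus_j H^j(R)$ is a finitely generated
module over it. Let $\bT$ be the category of test schemes; in \cite{Crys} it is denoted
${}^{<\infty}\!\on{DGSch}^{\on{aff}}_{\on{aft}}$.

\sssec{}

A prestack is a presheaf of $\infty$-groupoids on affine DG schemes. For a prestack $\CX$, the category $\QCoh(\CX)$ is the limit of
$\QCoh(S)$ over all affine $S\to \CX$. If $\CY$ is locally almost of finite type, then its restriction to ordinary
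$k$-algebras preserves filtered colimits. This is the only part of that hypothesis that we use.

\medskip

Set $\CY_\dr(S)=\CY(\red S)$, and
$$\Crys^l(\CY)=\QCoh(\CY_\dr),\qquad \Crys^r(\CY)=\lim_{S\in(\bT_{/\CY_\dr})^{\on{op}}}\IndCoh(S).$$
The value of a crystal $\CM$ at $x:S\to\CY_\dr$ is denoted $\CM_x$ or $\CM_S$. Pullback of crystals along $f$ is denoted $f^\dagger$.
The functor $\Upsilon_{\CY_\dr}$ is the composition
\begin{equation} \label{e:two arrows}
\Crys^l(\CY)\longrightarrow \lim_{S\in(\bT_{/\CY_\dr})^{\on{op}}}\QCoh(S)
\xrightarrow{\ \lim\Upsilon_S\ }\Crys^r(\CY).
\end{equation}

\section{Right crystals as retracts} \label{s:retract}

In this section we prove that the second arrow in \eqref{e:two arrows} is an equivalence.

\ssec{Ind-coherent sheaves on a test scheme}

\sssec{}

We use the following parts of the basic formalism of \cite{IndCoh}.

\smallskip

\noindent(i) The category $\IndCoh(S)$ is the ind-completion of the category $\Coh(S)$ of bounded complexes with
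coherent cohomology. The tautological functor $\Psi_S:\IndCoh(S)\to\QCoh(S)$ is t-exact, and is an equivalence on objects bounded below
\cite[Sect. 1.2]{IndCoh}.

\smallskip

\noindent(ii) For a closed embedding $f$, restriction of scalars on $\Coh$ extends to a continuous t-exact functor
$f_*$ on $\IndCoh$, which commutes with $\Psi$. Its right adjoint is $f^!$ \cite[Sects. 3.1 and 3.3]{IndCoh}.

\smallskip

\noindent(iii) The object $\omega_S$ is the $!$-pullback of $k$ from the point. It equals $\Omega^n_S[n]$ if $S$ is smooth of dimension $n$.
The functor $\Upsilon_S$ is defined by the action of $\QCoh(S)$ on $\IndCoh(S)$, for which $\Psi_S$ is linear. The functors $\Upsilon_S$ form a natural
transformation from $*$-pullback to $!$-pullback \cite[Sects. 1.4 and 5.7]{IndCoh}.

\medskip

In (ii), the functor $f^!$ is continuous, since $f_*$ preserves compact objects. It is also left t-exact. So by (i), for $f:\Spec(R')\to\Spec(R)$
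it is given on objects bounded below by the usual formula $\CMaps_R(R',-)$.

\sssec{}

Let $S=\Spec(R)$ be a test scheme. A choice of generators of $H^0(R)$ gives a closed embedding $i:S\to\BA^n=\Spec(P)$.
Form the Cartesian square
$$
\begin{CD}
W @>{q_1}>> S \\
@V{q_2}VV @VV{i}V \\
S @>{i}>> \BA^n,
\end{CD}
$$
and let $\Delta:S\to W$ be the diagonal. The next lemma is standard; we include the proof for completeness.

\begin{lem} \label{l:basic} \hfill

\smallskip

\noindent{\em(a)} $W$ is a test scheme, and the maps $q_1,q_2,\Delta$ are isomorphisms on $H^0$.

\smallskip

\noindent{\em(b)} The base change map $(q_2)_*\circ q_1^!\to i^!\circ i_*$ is an isomorphism.

\smallskip

\noindent{\em(c)} The functor $\Upsilon_{\BA^n}$ is an equivalence, and $\Upsilon_S$ is fully faithful.
\end{lem}

\begin{proof}
By the syzygy theorem, every object of $\Coh(\BA^n)$ is perfect. In particular, $R$ and $R\otimes_PR$ are perfect
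over $P$. Since $P\to H^0(R)$ is surjective, $H^0(R\otimes_PR)=H^0(R)$. This gives (a).

\medskip

Both functors in (b) are continuous, so we may evaluate them on $\CF\in\Coh(S)$. The map then becomes the adjunction isomorphism
$\CMaps_R(R\otimes_PR,\CF)\simeq \CMaps_P(R,\CF)$.

\medskip

The syzygy theorem also shows that $\Psi_{\BA^n}$ is an equivalence. Hence so is $\Upsilon_{\BA^n}$, as their composition is a shift.
Next, $\omega_S=i^!\omega_{\BA^n}$ is a shift of $R^*:=\CMaps_P(R,P)$. It is therefore coherent, and the action map
$$R\to \CMaps_R(R^*,R^*)\simeq\CMaps_P(R^*,P)$$
is the biduality isomorphism of the perfect $P$-module $R$. Thus the continuous functor $\Upsilon_S$ sends the compact generator $\CO_S$
to a compact object with the same endomorphisms. So it is fully faithful.
\end{proof}

\ssec{The retraction}

\sssec{}

We keep the above notation. The following is the key step of the paper.

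\begin{prop} \label{p:retract}
Let $\CF=\CM_x$ be the value of a right crystal $\CM$ at $x:S\to\CY_\dr$. Then $\CF$ is a retract of $i^!i_*\CF$.
\end{prop}

\begin{proof}
By Lemma \ref{l:basic}(a), restriction along $\Delta$ is an isomorphism $\CY_\dr(W)\to\CY_\dr(S)$. It takes both $x\circ q_1$ and $x\circ q_2$ to $x$.
These two points are therefore isomorphic. Since $W$ is a test scheme, we obtain
$$q_1^!\CF\simeq \CM_{x\circ q_1}\simeq\CM_{x\circ q_2}\simeq q_2^!\CF.$$
By Lemma \ref{l:basic}(b), this gives $i^!i_*\CF\simeq (q_2)_*q_2^!\CF$.

\medskip

Now consider the counits of the adjunctions for the closed embeddings $\Delta$ and $q_2$:
$$(q_2)_*\Delta_*\Delta^!q_2^!\CF\to (q_2)_*q_2^!\CF\to \CF.$$
Their composition is the counit for $q_2\circ\Delta=\on{id}_S$, so it is an isomorphism.
\end{proof}

\begin{cor} \label{c:second}
The second arrow in \eqref{e:two arrows} is an equivalence.
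\end{cor}

\begin{proof}
By Lemma \ref{l:basic}(c), this arrow is a limit of fully faithful functors. Hence it is fully faithful, and its essential image consists of those
$\CM$ for which every value $\CF=\CM_x$ lies in the essential image of $\Upsilon_S$.

\medskip

Let $\CM$ be arbitrary. Write $i_*\CF\simeq\Upsilon_{\BA^n}(\CG)$. By Proposition \ref{p:retract}, $\CF$ is a retract of
$$i^!\Upsilon_{\BA^n}(\CG)\simeq\Upsilon_S(i^*\CG).$$
The essential image of $\Upsilon_S$ is closed under retracts, because $\Upsilon_S$ is fully faithful and $\QCoh(S)$ is idempotent complete.
\end{proof}

\section{Left crystals and test schemes} \label{s:test}

The definition of left crystals involves all affine DG schemes. In this section we show that test schemes suffice.

\ssec{Koszul thickenings}

\sssec{} \label{sss:Koszul}

Let $S=\Spec(R)$ be an affine DG scheme, and let $V\subset S$ be the zero set of functions $f_1,\dots,f_r$. For $m\geq 1$ put
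$$K_m=R[\epsilon_1,\dots,\epsilon_r],\qquad \deg(\epsilon_j)=-1,\quad d\epsilon_j=f_j^m,\qquad S_m=\Spec(K_m).$$
Thus $S_m$ is the derived zero locus of $f_1^m,\dots,f_r^m$. The $R$-module $K_m$ is perfect. Consequently, for any test scheme
$S'$ over $S$, the fiber product $S'\times_SS_m$ is a test scheme.

\sssec{}

Let $S^\wedge_V\subset S$ be the sub-prestack of maps $T\to S$ that land set-theoretically in $V$. A map has this property if and only if
the $f_j$ are nilpotent in $H^0(\CO_T)$, that is, if and only if it lifts to some $S_m$.

\medskip

For an affine DG scheme $T$ mapping to a prestack $\CX$, let $\Fact(T,\CX)$ be the category of factorizations $T\to S'\to\CX$ with $S'\in\bT$.

\begin{lem} \label{l:fact}
If $S$ is a test scheme, then $\Fact(T,S^\wedge_V)$ is contractible for every $T\to S^\wedge_V$.
\end{lem}

\begin{proof}
Choose a lift $T\to S_m$. This makes $S_m$ an object of our category. Its product with any other object $S'$ exists: since
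$S^\wedge_V\to S$ is a monomorphism, it is the test scheme $S'\times_SS_m$. The projections $S'\leftarrow S'\times_SS_m\to S_m$ connect the identity
functor to a constant one.
\end{proof}

\ssec{Reduction to test schemes}

\sssec{}

Together with Corollary \ref{c:second}, the next proposition proves Theorem \ref{t:main}(a).

\begin{prop} \label{p:test}
If $\CY$ is locally almost of finite type, the first arrow in \eqref{e:two arrows} is an equivalence.
\end{prop}

\sssec{Step 1}

Consider the map $\on{colim} X\to\CY$, where $X$ runs over classical affine schemes of finite type mapping to $\CY$.
It is an isomorphism on finitely generated ordinary algebras, and so, by passing to filtered colimits, on all ordinary algebras.
Hence $\on{colim}X_\dr\simeq\CY_\dr$.

\medskip

The source and the target of our arrow make sense for any prestack in place of $\CY_\dr$, and both take colimits of prestacks to limits.
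So we may assume that $\CY=X$ is a closed subscheme of $\BA^n$.

\sssec{Step 2}

It is enough to show that test schemes are cofinal among affine DG schemes over $X_\dr$. By \cite[Theorem 4.1.3.1]{Lu1}, this
means that $\bF=\Fact(T,X_\dr)$ is contractible for each affine $T\to X_\dr$.

\medskip

Sifted categories are contractible \cite[Proposition 5.5.8.7]{Lu1}, and we will check that $\bF^{\on{op}}$ is sifted. That is, we will check that $\bF$ is non-empty, and
that for $S',S''\in\bF$ the category of objects of $\bF$ equipped with maps to $S'$ and $S''$ is contractible.

\sssec{Step 3}

Lift the coordinates of $\red T\to X\subset\BA^n$ to functions on $T$. This factors our map as $T\to(\BA^n)^\wedge_X\to X_\dr$.
By Lemma \ref{l:fact}, $\bF$ is non-empty.

\medskip

The category attached to $S'$ and $S''$ is $\Fact(T,S'\times_{X_\dr}S'')$. Since $X_\dr$ takes values in sets, we have
$$S'\times_{X_\dr}S''=(S'\times S'')^\wedge_V,$$
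where $V$ is the closed subset on which the two maps $\red(S'\times S'')\to X$ agree. As $S'\times S''$ is a test scheme,
Lemma \ref{l:fact} applies again. \qed

\section{Crystals with support} \label{s:Kash}

In this section we use Koszul thickenings to prove Kashiwara's lemma for left crystals. The same computation
gives the Taylor expansions needed in Sect. \ref{s:D}.

\ssec{Sheaves on a formal completion}

\sssec{}

Let $S$ and $V$ be as in Sect. \ref{sss:Koszul}. The maps $K_{m+1}\to K_m$ given by $\epsilon_j\mapsto f_j\epsilon_j$ define a sequence $S_1\to S_2\to\cdots$ over $S^\wedge_V$.
Let $\QCoh(S)_V\subset\QCoh(S)$ consist of the objects that vanish away from $V$.

\begin{lem} \label{l:completion} \hfill

\smallskip

\noindent{\em(a)} The restriction functor $\QCoh(S)_V\to\QCoh(S^\wedge_V)$ is an equivalence.

\smallskip

\noindent{\em(b)} For $\CG\in\QCoh(S^\wedge_V)$ we have $\Gamma(S^\wedge_V,\CG)\simeq\lim_m\Gamma(S_m,\CG|_{S_m})$.
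\end{lem}

\begin{proof}
Let $\CF$ and $\CG$ both belong to $\QCoh(S)_V$, or both to $\QCoh(S^\wedge_V)$. The colimit of the duals $K_m^\vee$ is the
tensor product over $j$ of the fibers of the maps $R\to R[f_j^{-1}]$. In either case $\CF[f_j^{-1}]=0$ for all $j$, so
\begin{equation} \label{e:colim}
\underset{m}{\on{colim}}\ K_m^\vee\otimes_R\CF\simeq\CF.
\end{equation}

For any prestack $\CX$ over $S$, the category of $K_m$-modules in $\QCoh(\CX)$ is $\QCoh(\CX\times_SS_m)$. Indeed, this is clear for affine $\CX$, and
both sides take colimits to limits. Since $S^\wedge_V\times_SS_m=S_m$, we get the same category $\QCoh(S_m)$ for $\CX=S$ and for $\CX=S^\wedge_V$.
So in either case
$$\CMaps(\CF,\CG)\simeq\lim_m\,\CMaps(\CF,K_m\otimes_R\CG)\simeq\lim_m\,\CMaps(\CF|_{S_m},\CG|_{S_m}).$$
This proves (b), and shows that the functor in (a) is fully faithful.

\medskip

Its essential image is therefore closed under colimits. It contains every object that admits a $K_m$-module structure, since such an object comes from a $K_m$-module
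on $S$. By \eqref{e:colim}, it contains every object.
\end{proof}

\ssec{Kashiwara's lemma}

\sssec{}

Let $X$ be a closed subscheme of a classical scheme $Z$ of finite type. For an affine $S\to Z_\dr$, let $V_S\subset S$ be the preimage of $X$;
it is the zero set of finitely many functions. Let $\Crys^l(Z)_X$ consist of the crystals $\CM$ such that $\CM_S\in\QCoh(S)_{V_S}$ for all $S$.

\begin{cor} \label{c:Kash}
The restriction functor $\Crys^l(Z)_X\to\Crys^l(X)$ is an equivalence.
\end{cor}

\begin{proof}
The prestack $X_\dr$ is the colimit, over affine $S\to Z_\dr$, of $S\times_{Z_\dr}X_\dr=S^\wedge_{V_S}$.
So our functor is the limit of the equivalences of Lemma \ref{l:completion}(a).
\end{proof}

\section{Comparison with D-modules} \label{s:D}

In this section we prove Theorem \ref{t:main}(b). We first treat schemes with coordinates, and then glue.

\ssec{The universal crystal with a section}

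\sssec{}

By a \emph{chart} we mean a classical affine scheme $Z=\Spec(A)$ that admits an \'etale map $(z_1,\dots,z_n):Z\to\BA^n$. The ring of differential operators
$\Diff(Z)\subset\on{End}_k(A)$ is a free left $A$-module on the monomials $\partial^\alpha$, $\alpha\in\BN^n$. The category $\Dmod^l(Z)$ is the derived category
$\Diff(Z)\mmod$.

\medskip

\'Etale maps have the unique lifting property with respect to $\red S\to S$. In other words,
$$Z\simeq Z_\dr\times_{\BA^n_\dr}\BA^n.$$
It follows that each map $S=\Spec(R)\to Z_\dr$ lifts to a map $s:S\to Z$. It also follows that $S\times_{Z_\dr}Z$ is the completion of
$S\times\BA^n=\Spec(R[t_1,\dots,t_n])$ along $t=0$, where $t_j=z_j-s^*(z_j)$.

\medskip

Let $q:S\times_{Z_\dr}Z\to S$ be the projection. For $N\in\QCoh(S)$, Lemma \ref{l:completion}(b) gives
\begin{equation} \label{e:series}
\Gamma(S\times_{Z_\dr}Z,q^*N)\simeq\lim_m\, N[t]/(t_1^m,\dots,t_n^m)\simeq\prod_{\alpha\in\BN^n}N\cdot t^\alpha.
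\end{equation}
This identification is functorial in $N$ and compatible with pullback along $S'\to S$.

\begin{prop} \label{p:generator}
There exist $\cD\in\Crys^l(Z)$ and a section $u$ of $\cD_Z$ such that evaluation on $u$ is an isomorphism
$$\CMaps(\cD,\CM)\to\Gamma(Z,\CM_Z)$$
for all $\CM\in\Crys^l(Z)$. The object $\cD$ is a compact generator of $\Crys^l(Z)$.
\end{prop}

\begin{proof}
For a prestack $\CX$ over $Z_\dr$, let $\bP(\CX)$ be the category of pairs consisting of $N\in\QCoh(\CX)$ and a section of the pullback of $N$ to $\CX\times_{Z_\dr}Z$.
We are looking for an initial object of $\bP(Z_\dr)$. This category is the limit of the categories $\bP(S)$ over affine $S\to Z_\dr$.

\medskip

By \eqref{e:series}, the category $\bP(S)$ has the initial object
\begin{equation} \label{e:initial}
\Big(\bigoplus_\alpha R\cdot e_\alpha,\ \sum_\alpha e_\alpha t^\alpha\Big).
\end{equation}
This formula shows that the pullback functors $\bP(S)\to\bP(S')$ preserve initial objects. Hence the limit has an initial object $(\cD,u)$,
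whose components are \eqref{e:initial}.

\medskip

The functor $\CM\mapsto\Gamma(Z,\CM_Z)$ is continuous. It is conservative, because every $S\to Z_\dr$ lifts to $Z$. So $\cD$ is a compact generator.
\end{proof}

\ssec{Taylor's formula}

\sssec{}

Put $E=\CMaps(\cD,\cD)^{\on{op}}$. A cocomplete DG category with a compact generator is the category of right modules over the endomorphisms of that generator
\cite[Theorem 7.1.2.1]{Lu2}. We obtain an equivalence
$$\Phi_Z:\Crys^l(Z)\to E\mmod,\qquad \CM\mapsto\Gamma(Z,\CM_Z).$$
Taking $S=Z$ and $s=\on{id}$ in \eqref{e:initial}, we see that $E\simeq\Gamma(Z,\cD_Z)=\bigoplus_\alpha A\cdot e_\alpha$. In particular, $E$ is an ordinary algebra.

\begin{prop} \label{p:Taylor}
The action of $E$ on $\Phi_Z(\CO_{Z_\dr})=A$ defines an isomorphism $E\simeq\Diff(Z)$.
\end{prop}

\begin{proof}
Let $p_1,p_2$ be the projections $Z\times_{Z_\dr}Z\to Z$. Let $\CM$ be a crystal with $\CM_Z$ in degree $0$, and let $v$ be a section of $\CM_Z$.
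Using the isomorphism $p_2^*\CM_Z\simeq p_1^*\CM_Z$ and \eqref{e:series}, we regard $p_2^*(v)$ as a power series in $t$ with coefficients in $\CM_Z$.

\medskip

By definition, $e\in E$ acts by $e\cdot v=\phi(e)$, where $\phi:\cD\to\CM$ is the map that takes $u$ to $v$. Applying $\phi$ to the identity $p_2^*(u)=\sum e_\alpha t^\alpha$, we get
\begin{equation} \label{e:Taylor}
p_2^*(v)=\sum_\alpha(e_\alpha\cdot v)\,t^\alpha.
\end{equation}
Setting $t=0$ shows that $e_0\cdot v=v$. Also, $(ae_\alpha)\cdot v=a(e_\alpha\cdot v)$ for $a\in A$, since $\phi$ is $A$-linear.

\medskip

Now let $\CM=\CO_{Z_\dr}$. Then $p_2^*:A\to A[\![t]\!]$ is a $k$-algebra homomorphism that is the identity modulo $t$ and sends $z_j$ to $z_j+t_j$. By \'etaleness
there is only one such homomorphism, namely $v\mapsto\sum\partial^\alpha(v)\,t^\alpha/\alpha!$. So $ae_\alpha$ acts as $a\,\partial^\alpha/\alpha!$, and $E$ maps bijectively onto $\Diff(Z)$.
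\end{proof}

\sssec{}

Thus $\Phi_Z$ is an equivalence $\Crys^l(Z)\simeq\Dmod^l(Z)$. It does not depend on the coordinates, because neither $(\cD,u)$ nor the action of $E$ on $A$ does.
For a map of smooth schemes $f$, let $f^*$ denote the pullback of left D-modules that lifts the pullback of $\CO$-modules.

\begin{lem} \label{l:natural}
The equivalences $\Phi_Z$ form an isomorphism of functors on the category of charts and all maps between them. It is compatible with the forgetful functors to $\QCoh$.
\end{lem}

\begin{proof}
Call an object of $\Crys^l(Z)$, $\Dmod^l(Z)$ or $\QCoh(Z)$ \emph{flat} if the underlying complex is a flat $A$-module in degree $0$. Flat objects form
ordinary categories, and all the functors in question preserve them.

\medskip

Let $\CM$ be flat. By \eqref{e:Taylor}, the D-module $\Phi_Z(\CM)$ is the $A$-module $\CM_Z$ with the connection
$$\nabla(v)=p_2^*(v)-p_1^*(v),$$
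computed on the first infinitesimal neighborhood of the diagonal. This formula commutes with pullback along any $f:Z'\to Z$. So the tautological isomorphism of $\CO$-modules
$\Phi_{Z'}(f^\dagger\CM)\simeq f^*\Phi_Z(\CM)$ respects the connections. Being tautological, it is compatible with composition of maps. This proves the lemma for flat objects.

\medskip

Each of our three categories is $B\mmod$ for an ordinary algebra $B$, and $B$ is a flat object. A continuous functor between two such categories is $Q\otimes_B-$ for a complex of bimodules $Q$.
If the functor preserves flat objects, then $Q$ is in degree $0$. Hence such functors form an ordinary category. Restricting them to flat objects is fully faithful:
a natural transformation between the restrictions gives a map of bimodules, and is determined by it, because $Q\otimes_BM$ is spanned by the images of $Q$ under the maps $B\to M$.
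So the above isomorphisms and their compatibilities extend uniquely to all objects, and there are no higher homotopies to supply.
\end{proof}

\ssec{Gluing}

\sssec{Smooth schemes}

An open cover of a scheme $X$ induces an open cover of every affine $S\to X_\dr$. So $\Crys^l$ inherits Zariski descent from $\QCoh$.
The categories $\Dmod^l$ also satisfy Zariski descent, and charts form a basis of the topology of any smooth scheme. By Lemma \ref{l:natural},
we obtain equivalences
\begin{equation} \label{e:smooth}
\Crys^l(Z)\simeq\Dmod^l(Z)
\end{equation}
for all smooth $Z$, compatible with pullbacks and with the forgetful functors.

\sssec{Embedded schemes}

Let $U$ be a closed subscheme of a smooth scheme $Z$, and let $\Dmod^l(Z)_U$ be the category of D-modules supported on $U$.
Every $S\to Z_\dr$ lifts locally to $Z$, so \eqref{e:smooth} matches this category with $\Crys^l(Z)_U$. By Corollary \ref{c:Kash}, restriction to $U_\dr$ is an equivalence
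\begin{equation} \label{e:embedded}
\Dmod^l(Z)_U\simeq\Crys^l(U).
\end{equation}

The left-hand side is also the quotient of $\Dmod^l(Z)$ by the kernel of the local cohomology functor $\Gamma_U$. In this form it is a functor of the pair $(U,Z)$: a map
$f:(U',Z')\to(U,Z)$ acts by $\Gamma_{U'}\circ f^*$. An object killed by $\Gamma_U$ pulls back to zero along any $S\to Z$ that lands set-theoretically in $U$, and so
restricts to zero on $U_\dr$. Hence \eqref{e:embedded} is functorial in $(U,Z)$.

\sssec{Arbitrary schemes}

For $X$ of finite type, the category $\Dmod^l(X)$ is defined by gluing over local embeddings. That is, it is the limit of $\Dmod^l(Z)_U$ over the category $\bE(X)$ of affine opens
$U\subset X$ equipped with a closed embedding into a smooth affine $Z$. By \eqref{e:embedded}, it remains to see that
$$\Crys^l(X)\to\lim_{(U,Z)\in\bE(X)^{\on{op}}}\Crys^l(U)$$
is an equivalence.

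\medskip

Suppose that $X$ is affine. The pairs $(U,Z)$ with $U$ containing a given affine open form a non-empty category with binary products $(U\cap U',Z\times Z')$, hence a contractible one.
So the functor from $\bE(X)$ to the poset of affine opens is cofinal. This poset has the final object $X$, and the claim follows. For general $X$, the limit over $\bE(X)$ is the limit, over affine opens $X'\subset X$,
of the limits over $\bE(X')$. We conclude by Zariski descent.

\sssec{Right D-modules}

For $Z$ smooth of dimension $n$, the classical functor $M\mapsto M\otimes\Omega^n_Z[n]$ is an equivalence $\Dmod^l(Z)\simeq\Dmod^r(Z)$. It preserves supports and turns $f^*$ into $f^!$,
so it glues to an equivalence for any $X$ of finite type. Using Theorem \ref{t:main}(a), we obtain
$$\Crys^r(X)\simeq\Crys^l(X)\simeq\Dmod^l(X)\simeq\Dmod^r(X).$$
For $X=Z$ smooth, this takes $\Upsilon_{Z_\dr}(\CM)$ to a right D-module whose underlying complex of $\CO$-modules is
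$$\CM_Z\otimes\Omega_Z^n[n]\simeq\Psi_Z\big(\Upsilon_{Z_\dr}(\CM)_Z\big).$$
This is the required compatibility with the forgetful functors, and the proof of Theorem \ref{t:main}(b) is complete. \qed

\end{document}
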